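\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\P{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\E{\mathcal{E}}
\newcommand\X{\mathcal{X}}
\newcommand\tX{\widetilde{\mathcal{X}}}
\renewcommand\O{\mathcal{O}}
\newcommand\Br{\mathop{\rm Br}\nolimits}
\newcommand\inv{\mathop{\rm inv}\nolimits}

\title{Osculating sections and rational points on del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salgado and van Luijk gave a criterion for the rational points on a del Pezzo surface of degree $1$ to be Zariski dense, in terms of sections that meet the surface with multiplicity five at a rational point. They suggested that it might apply to every such surface, and they proposed to study the Hasse principle and weak approximation for the elliptic threefold formed by these sections. We show that all three properties can fail. Over every number field there is a surface of Picard rank one whose rational points are dense and on which no point satisfies the criterion. Over $\Q$, the criterion fails for a positive proportion of all surfaces, and we give explicit threefolds with a Brauer--Manin obstruction to the Hasse principle and to weak approximation. In the positive direction, we prove that in characteristic zero the rational points are dense as soon as two singular anticanonical curves are defined over the ground field.
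\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field of characteristic zero. A del Pezzo surface of degree $1$ over $k$ is a smooth surface $S$ in the weighted projective space $\P(2,3,1,1)$ with an equation
\begin{equation}\label{maineq}
y^2=x^3+f(z,w)x+g(z,w),
\end{equation}
where $f$ and $g$ are forms of degrees $4$ and $6$. The anticanonical pencil is spanned by $z$ and $w$, and its base point $\O=(1:1:0:0)$ is rational. Blowing up $\O$ gives an elliptic fibration $\pi\colon\E\to\P^1$ with integral fibers; we also write $\O$ for its zero section. In every other degree, a rational point in general position makes a del Pezzo surface unirational. In degree $1$, even the following is unknown.

\begin{question}[{\cite[Question 1.1]{SvL}}]\label{Q:dense}
Is $S(k)$ Zariski dense in $S$ for every del Pezzo surface $S$ of degree $1$ over $k$?
\end{question}

By work of Koll\'ar and Mella \cite{KM}, the surface $S$ is unirational if its Picard rank over $k$ is at least $2$. Cheltsov, Loginov, Orlov, and Prokhorov \cite{CLOP} found unirational examples of Picard rank $1$. Density is known for several special families, under various hypotheses, through the work of Ulas \cite{Ulas}, V\'arilly-Alvarado \cite{VA}, Desjardins and Winter \cite{DW}, and Desjardins and Jovanovic \cite{DJ}; see \cite{DSW} for the Hilbert property.

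Salgado and van Luijk \cite{SvL} gave a criterion that makes sense for arbitrary $S$. For a point $Q\neq\O$ of $S$, they introduce the curve $\C_Q(5)$ whose points are the sections $x=q(z,w)$, $y=c(z,w)$, with $\deg q=2$ and $\deg c=3$, that intersect $S$ at $Q$ with multiplicity $5$ or more. Its components have genus at most $1$. Apart from some exceptions involving points of small order, their Theorem~1.2 says that $S(k)$ is dense if $\C_Q(5)(k)$ is infinite for a single $Q\in S(k)$. Conversely, the hypotheses of that theorem imply that $\C_Q(5)(k)$ is infinite; for $Q$ of order $3$ this follows from \cite[Proposition 5.5]{SvL}.

The introduction of \cite{SvL} raises two further problems. The first is whether every $S$ contains such a point $Q$. If so, then Question \ref{Q:dense} would have a positive answer, and over a number field density could always be certified by a finite search. The second concerns the threefold $\X\to S$ whose fibers are the curves $\C_Q(5)$. It always has real points when $k=\R$, and the problem is to study the Hasse principle and weak approximation for it.

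We do not answer Question \ref{Q:dense}, which remains open. The purpose of this paper is to settle these two problems, both in the negative, and to add one case in which the answer to Question \ref{Q:dense} is positive. Our first result shows that the criterion cannot lead to a complete answer.

\begin{theorem}\label{notuniversal}
Over every number field $k$ there is a del Pezzo surface $S$ of degree $1$ and Picard rank $1$ with the following properties.
\begin{enumerate}
\item The set $S(k)$ is Zariski dense in $S$.
\item For every $Q\in S(k)-\{\O\}$, the set $\C_Q(5)(k)$ is empty.
\end{enumerate}
For $k=\Q$, property {\rm(2)} holds for a positive proportion of the surfaces \eqref{maineq} with integer coefficients, ordered by the largest absolute value of a coefficient.
\end{theorem}

When $f$ has four distinct zeros, the threefold $\X$ is geometrically integral (Proposition \ref{boundary}). We then let $\tX$ denote a smooth projective model of $\X$. The validity of the Hasse principle and of weak approximation does not depend on the choice of this model.

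\begin{theorem}\label{hasse}
Let $S$ be the del Pezzo surface over $\Q$ given by
\begin{equation}\label{hasseeq}
y^2=x^3+85(z^4+w^4)x+425\,h(z,w)^2,
\end{equation}
where $h$ is one of the two cubic forms below.
\begin{enumerate}
\item If $h=z^3+zw^2+3w^3$, then $\tX$ has points over every completion of $\Q$, but $\tX(\Q)$ is empty.
\item If $h=w^3$, then $\tX(\Q)$ is not empty, but $\tX$ does not satisfy weak approximation.
\end{enumerate}
Both failures are explained by the Brauer--Manin obstruction.
\end{theorem}

By \cite[Theorem 1.4]{SvL}, the set $S(k)$ is dense if some nodal fiber of $\pi$ lies above a point of $\P^1(k)$. The proof does not apply to cuspidal fibers. By distributing the five intersections over two fibers, we obtain the following.

\begin{theorem}\label{twofibers}
Let $S$ be a del Pezzo surface of degree $1$ over a field $k$ of characteristic zero. If $\pi$ has singular fibers above two distinct points of $\P^1(k)$, then $S(k)$ is Zariski dense in $S$.
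\end{theorem}

For instance, the rational points on $y^2=x^3+g(t)$ are dense for every separable quintic $g$ with a root in $k$. For monic quintics over $\Q$, Ulas \cite{Ulas} obtained infinitely many points under the hypothesis that an auxiliary elliptic curve has positive rank.

The first two theorems rest on one observation: as $Q$ tends to $\O$, the curve $\C_Q(5)$ tends, after rescaling, to the fixed curve $\eta^2=-3f(z,w)$. We recall the family of sections in Section \ref{S:family}, and we prove a geometric and a quantitative $p$-adic form of this observation in Section \ref{S:limit}. In Section \ref{S:examples} we give surfaces on which all rational points are $p$-adically close to $\O$, either for local reasons or because of quadratic reciprocity. In Section \ref{S:multisection} we construct a rational curve on surfaces with two cuspidal fibers, by a variation on the method of Ulas and of Salgado and van Luijk. The three theorems are deduced in Section \ref{S:proofs}. No step relies on machine computation.

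\section{The family of osculating sections}\label{S:family}

All fields in this paper, other than residue fields, have characteristic zero. Let $S$ be a del Pezzo surface over $k$ given by \eqref{maineq}, and write
$$
f=\sum_{i=0}^4 f_iz^iw^{4-i},\qquad g=\sum_{i=0}^6 g_iz^iw^{6-i},\qquad t=z/w.
$$
By a \emph{section} we mean a pair $\Gamma=(q,c)$ of forms in $z,w$ of degrees $2$ and $3$, or the curve $x=q$, $y=c$ that it defines. The sections form an affine space $\A^7$. Set
$$
F_\Gamma=q^3+fq+g-c^2.
$$
The intersection multiplicity of $\Gamma$ and $S$ at the point $\Gamma(t)$ above $t\in\P^1$ is the order of vanishing of $F_\Gamma$ at $t$.

Let $S^\circ\subset S$ be the complement of $\O$ and the curve $y=0$. We define $\X\subset\P^1\times\A^7$ to be the scheme of pairs $(t,\Gamma)$ for which $F_\Gamma$ vanishes to order at least $5$ at $t$, while $c$ does not vanish at $t$. The fiber of the morphism
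$$
\rho\colon\X\to S^\circ,\qquad (t,\Gamma)\mapsto\Gamma(t)
$$
above $Q$ is $\C_Q(5)$. We use the following fact from \cite[Lemma 2.4 and the paragraph after it]{SvL}. For $Q\in S^\circ$, vanishing to order $4$ determines $c$ in terms of $Q$ and the two remaining coefficients of $q$, and the last condition is a nonzero polynomial equation in these two coefficients. Thus $\X$ is, locally over $S^\circ$, a hypersurface in $S^\circ\times\A^2$, and the fibers of $\rho$ have dimension $1$.

The next lemma is the mechanism by which density is proved in \cite{SvL}.

\begin{lemma}\label{dense}
Suppose that $S$ has a point $P\neq\O$ over the rational function field $k(s)$ whose image in $\P^1$ is not constant. Then $S(k)$ is Zariski dense in $S$.
\end{lemma}
\begin{proof}
The point $P$ gives a nonzero section of the base change $\E'$ of $\E$ along a nonconstant map $\P^1\to\P^1$. By \cite[Theorem 6.4]{SvL}, the base change of $\pi$ along a nonconstant map from a curve of genus at most $1$ has no nonzero torsion sections. The multiples of $P$ are therefore infinitely many curves on $\E'$, each isomorphic to $\P^1$ over $k$. Hence $\E'(k)$ is dense in $\E'$, which dominates $S$.
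\end{proof}

Points of order $2$ on the fibers of $\pi$ give smooth points on a partial compactification of $\X$.

\begin{lemma}\label{twotorsion}
Suppose that $\X$ is geometrically integral. Let $K$ be an extension of $k$, and suppose that for some nonzero $(z_0,w_0)\in K^2$ the polynomial $x^3+f(z_0,w_0)x+g(z_0,w_0)$ has a simple root $x_0\in K$. Then $\tX(K)$ is not empty.
\end{lemma}
\begin{proof}
We may assume $K=k$ and $(z_0,w_0)=(0,1)$, so that $\psi=3x_0^2+f_0$ is nonzero. Write
$$
q(t+T,1)=q_0+q_1T+q_2T^2,\qquad c(t+T,1)=c_0+c_1T+c_2T^2+c_3T^3,
$$
and let $F_i$ be the coefficient of $T^i$ in $F_\Gamma(t+T,1)$. Let $Y\subset\A^8$, with coordinates $t,q_i,c_i$, be given by $F_0=\dots=F_4=0$. The open subset $c_0\neq0$ of $Y$ is open in $\X$.

Set $t=c_0=0$ and $c_1=1$. Then $F_i$ involves only the first $i+1$ of the variables $q_0,q_1,q_2,c_2,c_3$. For $q_0=x_0$ we have $F_0=0$, and $F_1,F_2,F_3,F_4$ have degree $1$ in $q_1,q_2,c_2,c_3$, with leading coefficients $\psi,\psi,-2,-2$, respectively. Solving these equations in turn gives a $k$-point of $Y$. At this point the Jacobian matrix of $F_0,\dots,F_4$ with respect to the five variables is triangular, with diagonal $\psi,\psi,\psi,-2,-2$. Hence $Y$ is smooth there, with \'etale coordinates $t,c_0,c_1$. In particular, $c_0$ does not vanish on the component of $Y$ through this point, so that component is birational to $\X$. The Lang--Nishimura theorem \cite[Theorem 3.6.11]{Poonen} finishes the proof.
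\end{proof}

\section{The family near the base point}\label{S:limit}

We first write the equation of $\C_Q(5)$ in coordinates that are adapted to points $Q$ near $\O$. Consider the ring
$$
R=\Z[\tfrac12][u,\delta,\varphi_0,\dots,\varphi_4,\gamma_0,\dots,\gamma_6]\big[(1+\varphi_0+\gamma_0)^{-1}\big],
$$
graded by giving $u,\delta,\varphi_i,\gamma_i$ the weights $1,2,i,i$. In $R[T]$, set
$$
\varphi=\sum\varphi_iT^i,\qquad \gamma=\sum\gamma_iT^i,\qquad V=1+uT,\qquad P=V^2+\delta T^2,\qquad H=P^3+\varphi P+\gamma.
$$
Square roots of power series with constant term $1$ are taken to have constant term $1$. Let $E\in R$ be the coefficient of $T^4$ in $(H/H(0))^{1/2}$.

\begin{lemma}\label{expansion}
The element $E$ is homogeneous of weight $4$. If $J\subset R$ is the ideal generated by all $\gamma_i$, $\delta\varphi_i$, and $\varphi_i\varphi_j$, then
$$
E\equiv\frac38\,\delta^2+\frac12\sum_{i=0}^4\varphi_i(-u)^{4-i}\pmod J.
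$$
\end{lemma}
\begin{proof}
If $T$ is given weight $-1$, then $H$ has weight $0$, which proves the first statement. Modulo the $\gamma_i$ and the $\varphi_i\varphi_j$ we have
$$
(H/H(0))^{1/2}\equiv(1-\tfrac12\varphi_0)\big(P^{3/2}+\tfrac12\varphi P^{-1/2}\big),
$$
as both sides have the same square and the same constant term. The binomial expansion gives
$$
P^{3/2}\equiv V^3+\tfrac32\delta T^2V+\tfrac38\delta^2T^4\pmod{T^5},
$$
where the first two terms have degree at most $3$ in $T$. Modulo $J$ we also have $\varphi_0\delta^2\equiv0$ and $\varphi P^{-1/2}\equiv\varphi/V$. The coefficient of $T^4$ in $\varphi/V$ is $\sum\varphi_i(-u)^{4-i}$.
\end{proof}

Let $Q=(x_0:y_0:t:1)$ be a point of $S$ with $x_0y_0\neq0$, and specialize
\begin{equation}\label{phigamma}
\varphi=x_0^{-2}f(t+T,1),\qquad\gamma=x_0^{-3}g(t+T,1).
\end{equation}
For a section $(q,c)$ through $Q$ there are unique $u,\delta$ with $q(t+T,1)=x_0P$. Then $q^3+fq+g$ becomes $x_0^3H$, and $x_0^3H(0)=y_0^2$. The section lies on $\C_Q(5)$ if and only if
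$$
c(t+T,1)\equiv y_0(H/H(0))^{1/2}\pmod{T^5}.
$$
Since $c$ has degree $3$, this identifies $\C_Q(5)$ with the curve $E=0$ in the plane $\A^2(u,\delta)$.

Let $Z\subset\P(2,1,1)$ be the curve given by $\eta^2=-3f(z,w)$. If $f$ has four distinct zeros, then $Z$ is smooth of genus $1$.

\begin{prop}\label{boundary}
Suppose that $f$ has four distinct zeros.
\begin{enumerate}
\item The threefold $\X$ is geometrically integral.
\item Let $K\supset k$ be a local field with $Z(K)\neq\emptyset$. Then every nonempty open subset of $\X$ contains $K$-points whose images in $S(K)$ are arbitrarily close to $\O$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the affine coordinates $x,y,t$ obtained by setting $w=1$. Let $U\subset\E$ be the complement of the fiber $t=\infty$ and the curves $x=0$ and $y=0$. The function $\varepsilon=1/x$ is regular on $U$ and vanishes exactly on the zero section. In \eqref{phigamma}, let $Q$ vary over $U$. The coefficients of $\varphi$ and $\gamma$ are then divisible by $\varepsilon^2$ and $\varepsilon^3$, and $H(0)=y^2/x^3$ is a unit on $U$. Substitute $\delta=\frac23\varepsilon\eta$. Every element of $J$ becomes divisible by $\varepsilon^3$, so by Lemma \ref{expansion} the function $G=6\varepsilon^{-2}E$ is regular on $U\times\A^2(u,\eta)$ and satisfies
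\begin{equation}\label{Gmod}
G\equiv\eta^2+3f(1-tu,-u)\pmod\varepsilon.
\end{equation}
Above $U-\O$, the hypersurface $G=0$ is isomorphic to $\X$.

As $E$ has weight $4$, the polynomial $G$ is quadratic in $\eta$, its leading coefficient does not involve $u$, and its discriminant has degree at most $4$ in $u$. On the zero section this discriminant is $-12f(1-tu,-u)$, which is separable of degree $3$ or $4$. The squares form a closed subset of the space of polynomials of degree at most $4$. Hence the discriminant is not a square at the geometric generic point of $U$, and the generic fiber of $\rho$ is geometrically integral. By Section \ref{S:family}, every geometric component of $\X$ has dimension $3$ and therefore dominates $S^\circ$, and there are no embedded components. This proves (1).

For (2), note that the $K$-points of the smooth curve $Z$ are Zariski dense, so there are $u,\eta\in K$ with $\eta^2=-3f(1,-u)\neq0$. By \eqref{Gmod}, they give a point of the hypersurface $G=0$, above the point $t=0$ of the zero section, at which $\partial G/\partial\eta\neq0$. The projection to $U$ is smooth there. By the implicit function theorem, every analytic neighborhood of this point contains $K$-points of any given nonempty open subset of $\X$.
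\end{proof}

The next proposition is a quantitative converse of (2). Let $K$ be complete with respect to a discrete valuation $v$, with residue characteristic different from $2$ and $3$. For a polynomial $F$, let $v(F)$ be the least valuation of a coefficient. A pair $(z,w)\in K^2$ is \emph{primitive} if $\min(v(z),v(w))=0$. We always write points of $S(K)-\{\O\}$ in such a way that their last two coordinates are primitive.

\begin{prop}\label{obstruction}
Let $S$ be defined over $K$ as above, with $f\neq0$. Suppose that for every primitive pair $(z,w)\in K^2$ we have $v(f(z,w))=v(f)$, and that $-3f(z,w)$ is not a square in $K$. Let $Q=(x_0:y_0:z_0:w_0)\in S(K)-\{\O\}$ satisfy
$$
2v(x_0)<v(f)\qquad\text{and}\qquad v(x_0)<v(g)-v(f).
$$
Then $\C_Q(5)(K)$ is empty.
\end{prop}
\begin{proof}
After a linear change of $z,w$ that is invertible over the valuation ring, we may assume $(z_0,w_0)=(0,1)$. Define $\varphi,\gamma$ by \eqref{phigamma} with $t=0$, and set $a=v(\varphi)$. The two inequalities say that $0<a<v(\gamma)$. In particular, $H(0)$ is a unit and $y_0\neq0$. Suppose that $(u,\delta)\in K^2$ satisfies $E=0$.

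Extend $v$ to $\overline K$, and choose $\lambda\in\overline K$ with
\begin{equation}\label{lambda}
v(\lambda)=\max\big(0,\,-v(u),\,-\tfrac12v(\delta)\big).
\end{equation}
The elements $\lambda u$, $\delta'=\lambda^2\delta$, $\lambda^i\varphi_i$, and $\lambda^i\gamma_i$ are integral. They define a homomorphism from $R$ to the valuation ring of $\overline K$, which sends $E$ to zero because $E$ is homogeneous. Lemma \ref{expansion} now gives
\begin{equation}\label{estimate}
v\Big(\tfrac34{\delta'}^2+x_0^{-2}f(\lambda,-\lambda u)\Big)\geq\min\big(v(\gamma),\ a+v(\delta'),\ 2a\big).
\end{equation}
Both the right-hand side and the valuation of $x_0^{-2}f(\lambda,-\lambda u)$ are at least $a$, so $v(\delta')>0$. This has two consequences. First, the right-hand side of \eqref{estimate} is strictly larger than $a$. Second, the maximum in \eqref{lambda} is attained by $0$ or by $-v(u)$. We may therefore choose $\lambda$ in $K$, and then $(\lambda,-\lambda u)$ is a primitive pair.

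By assumption, $x_0^{-2}f(\lambda,-\lambda u)$ has valuation exactly $a$. So \eqref{estimate} shows that the quotient of $(\frac32x_0\delta')^2$ by $-3f(\lambda,-\lambda u)$ is congruent to $1$ modulo the maximal ideal. By Hensel's lemma, $-3f(\lambda,-\lambda u)$ is a square in $K$, which is a contradiction.
\end{proof}

\section{Examples}\label{S:examples}

We give two kinds of surfaces. On the first, Proposition \ref{obstruction} applies to every local point other than $\O$.

\begin{lemma}\label{local}
Let $K$ be a finite extension of $\Q_p$ with $p\geq5$, with uniformizer $\varpi$ and residue field $\kappa$. Let $f=\varpi^4\tilde f$ and $g=\varpi^5\tilde g$, where $\tilde f$ and $\tilde g$ have integral coefficients. Suppose that the following statements hold.
\begin{itemize}
\item The reduction of $-3\tilde f$ takes a nonsquare value at every nonzero element of $\kappa^2$.
\item The reduction of $\tilde g$ has six distinct zeros, none of which lies in $\P^1(\kappa)$.
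\end{itemize}
Then \eqref{maineq} defines a del Pezzo surface $S$ of Picard rank $1$ over $K$, and $\C_Q(5)(K)$ is empty for all $Q\in S(K)-\{\O\}$.
\end{lemma}
\begin{proof}
Let $\theta^6=\varpi$. In the coordinates $x'=\theta^{-10}x$ and $y'=\theta^{-15}y$, the surface is given by
\begin{equation}\label{goodmodel}
{y'}^2={x'}^3+\theta^4\tilde fx'+\tilde g.
\end{equation}
The reduction of this model is smooth, because the reduction of $\tilde g$ has distinct zeros. Hence $S$ is smooth.

Normalize $v(\varpi)=1$, and let $Q=(x_0:y_0:z_0:w_0)\in S(K)-\{\O\}$. Then $f(z_0,w_0)$ and $g(z_0,w_0)$ have valuations $4$ and $5$. The right-hand side of \eqref{maineq} has valuation $3$ if $v(x_0)=1$, and valuation $5$ if $v(x_0)\geq2$. Since it is a square, we find $v(x_0)\leq0$. Proposition \ref{obstruction} shows that $\C_Q(5)(K)$ is empty.

For the Picard rank, it suffices by the Shioda--Tate formula to show that $\pi$ has no section $D\neq\O$ over $K$. Suppose that it does. The previous argument, applied to the Gauss valuation on $K(t)$, gives $v(x(D))\leq0$ and so $v(x'(D))<0$. Consider the smooth model of $\E$ obtained by blowing up $\O$ in \eqref{goodmodel}. The section $D$ specializes to the sum of the zero section and some number $m$ of fibers. From $D^2=-1$ we get $m=0$. Then $D\cdot\O=-1$, which is impossible for $D\neq\O$.
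\end{proof}

\begin{example}\label{ex:dense}
Let $k$ be a number field, $\mathfrak p$ a prime not dividing $6$, and $\varpi\in k$ a uniformizer at $\mathfrak p$. Choose $\mathfrak p$-integral elements $n,e\in k$ and a $\mathfrak p$-integral quartic form $L\in k[z,w]$ such that $n$ is not a square modulo $\mathfrak p$, the form $L$ is irreducible modulo $\mathfrak p$, and $e\equiv1-6n\varpi^4\pmod{\mathfrak p^5}$. Set $N=z^2-nw^2$, and let $S$ be given by
$$
y^2=x^3+(e^2-1)N^2x-\varpi^5L\cdot(x-N).
$$
In the notation of Lemma \ref{local}, we have $-3\tilde f\equiv36nN^2\pmod{\mathfrak p}$ and $\tilde g=NL$, so that lemma applies over the completion $k_{\mathfrak p}$. On the other hand, the curve $x=N$ on $S$ is given by $y^2=e^2N^3$. It contains the $k(s)$-point
\begin{equation}\label{excurve}
\big((s^2-n)^2:e(s^2-n)^3:s^2+n:2s\big).
\end{equation}
For $k=\Q$ we may take $\varpi=5$, $n=3$, $e=1251$, and $L=z^4-2w^4$, which gives
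$$
y^2=x^3+1565000\,(z^2-3w^2)^2x-3125\,(z^4-2w^4)(x-z^2+3w^2).
$$
\end{example}

On the second kind of surface, Proposition \ref{obstruction} applies only to some of the local points, and a Brauer class detects the others.

\begin{example}\label{ex:hasse}
Set $b=z^4+w^4$, and let $h$ be either $z^3+zw^2+3w^3$ or $w^3$. Let $S$ be given by \eqref{hasseeq}, so $f=85b$ and $g=425h^2=17(5h)^2$.

The forms $b$ and $w^3$ have no common zero over any field. If $t^4=-1$, then $(t^3+t)^2=-2$, so a common zero of $b$ and $z^3+zw^2+3w^3$ can exist only in characteristic $11$. Since $b$ has no zero in $\P^1(\F_{11})$, we conclude in both cases that
\begin{equation}\label{coprime}
\text{$b$ and $h$ have no common zero in $\P^1(\overline{\F}_5)$, nor in $\P^1(\F_\ell)$ for any prime $\ell$.}
\end{equation}

We check that $S$ is smooth. At a singular point we would have $f=-3x^2$ and $g=2x^3$, so $4f^3+27g^2=0$, which means $68b^3+135h^4=0$. The coefficient of $z^{12}$ in this form is prime to $5$. We may thus set $w=1$, and $t=z$ is integral in $\overline{\Q}_5$. Then $b(t,1)$ lies in the maximal ideal, so $t$ and $h(t,1)$ are units by \eqref{coprime}. Denoting derivatives with respect to $t$ by primes, we also have $f'x+g'=0$, and therefore
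$$
0=6x^2(f'x+g')=3f'g-2fg'=85\cdot425\cdot h\,(3b'h-4bh').
$$
However, $h(3b'h-4bh')$ is congruent to the unit $12t^3h^2$. Hence $S$ is smooth.

The curve $x=0$ on $S$ is the union of the two conjugate curves $y=\pm5\sqrt{17}\,h$. The divisor of $x/w^2$ is therefore a norm from $\Q(\sqrt{17})$, and the quaternion algebra
$$
\mathcal A=(17,\,x/w^2)
$$
is unramified along every curve of $S$. By purity \cite[Theorem 6.8.3]{Poonen}, it defines a class in $\Br S$.
\end{example}

\begin{lemma}\label{invariants}
Let $S$ be as in Example \ref{ex:hasse}, let $\ell$ be a place of $\Q$, and let $Q=(x:y:z:w)\in S(\Q_\ell)$ satisfy $xyw\neq0$.
\begin{enumerate}
\item If $\ell\neq5,17$, then $\inv_\ell\mathcal A(Q)=0$.
\item If $\ell=5$ and $\C_Q(5)(\Q_5)\neq\emptyset$, then $\inv_5\mathcal A(Q)=\frac12$.
\item If $\ell=17$ and $v(x)\leq0$, then $\inv_{17}\mathcal A(Q)=0$. For $h=z^3+zw^2+3w^3$, the inequality $v(x)\leq0$ holds for every $Q$.
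\end{enumerate}
\end{lemma}
\begin{proof}
There is nothing to prove if $17$ is a square in $\Q_\ell$, as it is for $\ell=2$ and $\ell=\infty$. Suppose that $\ell\neq17$ and that $17$ is not a square in $\Q_\ell$; this includes $\ell=5$. Then $\Q_\ell(\sqrt{17})$ is unramified, so the invariant vanishes exactly when $v(x)$ is even. We have
\begin{equation}\label{norm}
y^2-17(5h)^2=x(x^2+85b),
\end{equation}
and the left-hand side is a nonzero norm, so it has even valuation.

Let $\ell\neq5$. If $v(x)<0$, then $2v(y)=3v(x)$, so $v(x)$ is even. If $v(x)>0$, then $\ell$ divides the left-hand side of \eqref{norm}, and hence divides $h$. By \eqref{coprime}, the factor $x^2+85b$ is a unit, so again $v(x)$ is even. This proves (1).

Let $\ell=5$. The form $b$ has no zero in $\P^1(\F_5)$, so $-3f$ has valuation $1$ at every primitive pair. Moreover, $v(g)=2$. Proposition \ref{obstruction} therefore shows that $\C_Q(5)(\Q_5)$ is empty if $v(x)\leq0$. If $v(x)>0$, then $x^2+85b$ has valuation $1$, and $v(x)$ is odd by \eqref{norm}. This proves (2).

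Let $\ell=17$. Both $f$ and $g$ are divisible by $17$. If $v(x)\leq0$, then $y^2/x^3\equiv1\pmod{17}$, so $x$ is a square. The values of $t^3+t$ on $\F_{17}$ are $0,\pm1,\pm2,\pm4,\pm6,\pm7$, so $z^3+zw^2+3w^3$ has no zero in $\P^1(\F_{17})$. For this choice of $h$, the inequality $v(x)>0$ would give $v(y^2)=1$. This proves (3).
\end{proof}

\section{A multisection from two cuspidal fibers}\label{S:multisection}

In this section we use sections that meet $S$ with multiplicity $4$ in one cuspidal fiber and that also meet $S$ in a second one. For a fixed point of contact on the first fiber, they are parametrized by a plane cubic. This cubic has a rational asymptote, whose remaining intersection with the cubic provides the section that we need.

\begin{prop}\label{twocusps}
Suppose that the fibers of $\pi$ above $t=0$ and $t=\infty$ are cuspidal. Then $S$ has a point over $k(s)$ whose $t$-coordinate has a zero of order $6$ at $s=0$.
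\end{prop}
\begin{proof}
We have $f_0=g_0=f_4=g_6=0$, and $g_1\neq0$ because $S$ is smooth at $(0:0:0:1)$. Set $\lambda=2s^6/g_1$ and $t=\lambda\tau$. Then
$$
A=\frac{f(\lambda\tau,1)}{s^4\tau}=\sum_{i=0}^2A_i\tau^i\qquad\text{and}\qquad B=\frac{g(\lambda\tau,1)}{s^6\tau}=\sum_{i=0}^4B_i\tau^i
$$
have coefficients in $k[s]$, and at $s=0$ they specialize to $A=0$ and $B=2$.

For unknowns $u,e,m_0,m_1$, set $V=1+u\tau$ and $M=m_0+m_1\tau$, and let $\Gamma$ be the section given for $w=1$ by
$$
q=s^2(V^2+2e\tau),\qquad c=s^3(V^3+3eV\tau+M\tau).
$$
Expanding, we find $F_\Gamma=-s^6\tau\Psi$, where
$$
\Psi=2V^3M+(M^2+6eVM-3e^2V^2)\tau-8e^3\tau^2-A\cdot(V^2+2e\tau)-B=\sum_{i=0}^4\Psi_i\tau^i.
$$
The first three coefficients are
\begin{align*}
\Psi_0&=2m_0-A_0-B_0,\\
\Psi_1&=2m_1+m_0^2+(6m_0-2A_0)(u+e)-3e^2-A_1-B_1,\\
\Psi_2&=2m_1(3u+3e+m_0)+6m_0u(u+e)-6e^2u-8e^3-A_0u^2-2A_1(u+e)-A_2-B_2.
\end{align*}
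The equation $\Psi_0=0$ determines $m_0\in k[s]$. The equation $\Psi_1=0$ then expresses $2m_1-3e^2$ as a polynomial of degree at most $1$ in $u,e$ over $k[s]$. After these substitutions, $\Psi_2$ is a cubic polynomial in $u,e$ over $k[s]$ whose part of degree $3$ is $e^2(3u+e)$. In terms of $r=3u+e$ we can therefore write
$$
\Psi_2=(r-r_0)e^2-a_1(r)e-a_0(r),\qquad r_0\in k[s],\quad a_0,a_1\in k[s][r].
$$
At $s=0$ we have $m_0=1$ and $2m_1=3e^2-6e-6u-1$, and so
\begin{align*}
\Psi_2&=e^2(3u+e)-12u^2-30ue-15e^2-9u-9e-1\\
&=\big(r-\tfrac{19}3\big)e^2-\big(\tfrac{22}3r+6\big)e-\big(\tfrac43r^2+3r+1\big).
\end{align*}
In particular, $a_1(r_0)$ does not vanish at $s=0$. Take $r=r_0$ and $e=-a_0(r_0)/a_1(r_0)$. This defines $u,e,m_0,m_1\in k(s)$, all regular at $s=0$, with $\Psi_0=\Psi_1=\Psi_2=0$.

At $s=0$ these functions take the values
$$
e=-\frac{248}{177},\qquad u=\frac{1369}{531},
$$
and the two remaining coefficients become the rational numbers
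$$
\Psi_3=2u^3+6u^2m_1+m_1^2+6eum_1-3e^2u^2,\qquad\Psi_4=2u^3m_1.
$$
Modulo $5$ we have $(e,u,m_1)\equiv(1,-1,1)$, which gives $\Psi_3\equiv-4$ and $\Psi_4\equiv-2$. Both numbers are therefore nonzero, and $\tau_1=-\Psi_3/\Psi_4\in k(s)$ has neither a zero nor a pole at $s=0$. Since $F_\Gamma=-s^6\tau^4(\Psi_3+\Psi_4\tau)$ vanishes at $\tau_1$, the point
$$
\big(q(\tau_1):c(\tau_1):\lambda\tau_1:1\big)
$$
lies on $S$ and has the required property.
\end{proof}

\section{Proof of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{notuniversal}]
Let $S$ be the surface of Example \ref{ex:dense}. By Lemma \ref{local}, it is a del Pezzo surface of Picard rank $1$ over $k_{\mathfrak p}$, and hence over $k$. The same lemma shows that $\C_Q(5)$ has no point over $k_{\mathfrak p}$ for any $Q\in S(k)-\{\O\}$. Lemma \ref{dense}, applied to the point \eqref{excurve}, shows that $S(k)$ is Zariski dense.

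For $K=\Q_5$, the hypotheses of Lemma \ref{local} depend only on the coefficients of $f$ and $g$ modulo $5^6$. They hold for at least one congruence class by Example \ref{ex:dense}, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hasse}]
The surface $S$ is smooth by Example \ref{ex:hasse}, and $\X$ is geometrically integral by Proposition \ref{boundary}. Choose the model $\tX$ such that $\rho$ extends to a morphism $\tX\to S$, and write $\mathcal A$ also for the pullback of this class to $\Br\tX$. Let $W$ be a nonempty open subset of both $\X$ and $\tX$ on which $xyw\neq0$. For every place $\ell$, the set $W(\Q_\ell)$ is dense in $\tX(\Q_\ell)$, and $\inv_\ell\mathcal A$ is locally constant on $\tX(\Q_\ell)$ \cite[Proposition 8.2.9]{Poonen}. By Lemma \ref{invariants}, the function $\inv_\ell\mathcal A$ on $\tX(\Q_\ell)$ is therefore identically $0$ for $\ell\neq5,17$, and identically $\frac12$ for $\ell=5$.

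The curve $Z$ is given by $\eta^2=-255(z^4+w^4)$. It has a point over $\Q_{17}$, because $t^4+1$ has a root there. For every prime $\ell\notin\{2,3,5,17\}$ it has good reduction, so it has a point over $\Q_\ell$ by the Hasse bound and Hensel's lemma.

Suppose that $h=z^3+zw^2+3w^3$. Then $\inv_{17}\mathcal A$ is identically $0$ as well, by Lemma \ref{invariants}(3). The invariants thus sum to $\frac12$ at every adelic point of $\tX$, and reciprocity gives $\tX(\Q)=\emptyset$. It remains to find local points. Proposition \ref{boundary}(2) provides them at all primes other than $2$, $3$, and $5$. At the remaining places we use Lemma \ref{twotorsion}. For $(z,w)=(1,0)$, the cubic is $x^3+85x+425$. It has a simple real root and the simple root $2$ modulo $3$. For $x=5\xi$ it equals $25(5\xi^3+17\xi+17)$, and the last factor has the simple root $-1$ modulo $5$. For $(z,w)=(1,1)$, the cubic is $x^3+170x+10625$, which has the simple root $1$ modulo $2$. By Hensel's lemma, Lemma \ref{twotorsion} applies over $\R$, $\Q_2$, $\Q_3$, and $\Q_5$. This proves (1).

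Suppose that $h=w^3$. For $(z,w)=(1,0)$, the cubic is $x^3+85x$, so $\tX(\Q)$ is not empty by Lemma \ref{twotorsion}. In particular, there are points over every completion. By Proposition \ref{boundary}(2), there is a point of $W(\Q_{17})$ whose image is so close to $\O$ that $v(x)\leq0$. Its invariant is $0$ by Lemma \ref{invariants}(3). At any adelic point with this component at $17$, the invariants sum to $\frac12$. Such a point does not lie in the closure of $\tX(\Q)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twofibers}]
Every singular fiber of $\pi$ is nodal or cuspidal. If one of the two given fibers is nodal, then the statement is \cite[Theorem 1.4]{SvL}. Otherwise, we move them to $t=0$ and $t=\infty$ by a linear change of $z$ and $w$ over $k$. The theorem then follows from Proposition \ref{twocusps} and Lemma \ref{dense}.
\end{proof}

\begin{thebibliography}{99}

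\bibitem{CLOP}
I.~Cheltsov, K.~Loginov, D.~Orlov, and Yu.~Prokhorov,
\emph{Unirational del Pezzo surfaces of degree one},
preprint, arXiv:2608.15435 (2026).

\bibitem{DSW}
J.~Demeio, S.~Streeter, and R.~Winter,
\emph{Hilbert property for low-genus families and degree-one del Pezzo surfaces},
preprint, arXiv:2510.13967 (2025).

\bibitem{DJ}
J.~Desjardins and V.~Jovanovic,
\emph{Construction and applications of trisections of low genus on del Pezzo surfaces of degree one},
preprint, arXiv:2504.08050 (2025).

\bibitem{DW}
J.~Desjardins and R.~Winter,
\emph{Density of rational points on a family of del Pezzo surfaces of degree one},
Adv. Math. \textbf{405} (2022), Paper No.~108489.

\bibitem{KM}
J.~Koll\'ar and M.~Mella,
\emph{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles},
Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem{Poonen}
B.~Poonen,
\emph{Rational points on varieties},
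Graduate Studies in Mathematics \textbf{186}, Amer. Math. Soc., 2017.

\bibitem{SvL}
C.~Salgado and R.~van Luijk,
\emph{Density of rational points on del Pezzo surfaces of degree one},
Adv. Math. \textbf{261} (2014), 154--199; arXiv:1212.2364.

\bibitem{Ulas}
M.~Ulas,
\emph{Rational points on certain del Pezzo surfaces of degree one},
Glasg. Math. J. \textbf{50} (2008), 557--564.

\bibitem{VA}
A.~V\'arilly-Alvarado,
\emph{Density of rational points on isotrivial rational elliptic surfaces},
Algebra Number Theory \textbf{5} (2011), 659--690.

\end{thebibliography}

\end{document}
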